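\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{Failure of the law of large numbers\\ for the stochastic coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coagulation kernel satisfying $K(x,y)\le C(x\wedge y)\log^{610}(x+y)$ is constructed for which the Marcus--Lushnikov process, started from $n$ monomers, has no deterministic limit along any subsequence. There is no gelation: every limit point is a random solution of Smoluchowski's equation that conserves mass for all time. In particular, the equation has uncountably many mass-conserving solutions with monodisperse initial data. The growth of the kernel is optimal apart from the power of the logarithm.

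\vspace{.1in}

\noindent{\bf MSC 2020 subject classifications:} 60K35, 60J27, 60F17, 82C22, 34A12
\end{abstract}

\section{Introduction}
Clusters that merge in pairs, at a rate $K(x,y)$ depending on their sizes, have two standard descriptions. One is the system of differential equations of \citet{Smo16}. The other is the Markov chain of \citet{Mar68} and \citet{Lus78}, in which the total mass $n$ is finite. The equations are meant to describe the chain when $n$ is large, and the corresponding weak law of large numbers, starting from monomers, is among the open problems in the survey of \citet{Ald99}. The law is expected in two situations: when the kernel grows more slowly than $xy$, and at times before gelation, that is, before mass is lost to infinite clusters.

The known positive results combine compactness with uniqueness. \citet{Jeo98} and \citet{Nor99} show, under growth conditions on $K$, that limit points of the chain solve the equations. Uniqueness holds if $K(x,y)\le C\sqrt{xy}$ \citep{BC90}, and it holds for $K(x,y)\le Cxy$ as long as the second moment is finite \citep{Nor99}. This gives the law of large numbers for all time if $K(x,y)\le C(x+y)$, and on an initial interval for larger kernels. Later times are studied by \citet{Nor00}, \citet{FG04}, \citet{FL09} and \citet{Rez13}, but outside special classes of kernels these papers do not decide whether the limit points are deterministic. In the other direction, \citet{Nor99} constructs a rapidly growing kernel and an initial distribution with infinite support for which there are two mass-conserving solutions. The same question arises for random graph processes. There, \citet{RW16} deduce convergence from uniqueness, and \citet{RW12} give heuristic and numerical evidence that some rules have random limits after a giant component has formed.

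We show that for general kernels the law of large numbers is false, even when both of the favorable conditions hold. Our kernel is $O((xy)^{\alpha})$ for every $\alpha>1/2$, the initial state consists of monomers, and no mass is ever lost. Nevertheless, the number of clusters of a certain fixed size at a certain fixed time has fluctuations of order $n$, for all large $n$.

The kernel is designed as a reaction network. First, a ladder of doublings reaches all sizes in bounded time and deposits a stock of clusters of size $2^j$ at each level $j$. The deposits are large enough to prevent gelation.

Second, every fourth level carries a relay, a small subnetwork that is held in check by the stock at its own level. If that stock is removed, the relay quickly removes the stock four levels below. At level $k$, the normalized counts and rate constants are powers of $k$, and the exponents are chosen to separate the time-scales of the reactions. This way of organizing a network is that of \citet{KK13}. The switching times are summable, so a signal can descend from arbitrarily high levels in bounded time. Information also arrives from infinity in the example of \citet{Nor99}.

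Third, each relay can be started by a single cluster. One of its species is destroyed in pairs so rapidly that, according to the differential equations, its concentration is negligible. In the chain, an unpaired cluster is present about half of the time. \citet{TK01} observed transitions caused by small counts in autocatalytic networks. Here the effect matters at about $\log\log n$ levels near the top of the ladder, and it starts a signal at a total rate of order one.

Finally, the number of relays in use grows with $n$, so a limit theorem for each one separately is not enough. We use elementary inequalities for counting processes that hold for every $n$ and give errors summable over the levels.

Section \ref{sec:model} defines the model and states the result. Section \ref{sec:kernel} constructs the kernel, and Section \ref{sec:limit} treats the limiting equations. Section \ref{sec:ladder} estimates the stocks, and Section \ref{sec:relay} analyzes the relays and completes the proof. The inequalities for counting processes are collected in the Appendix.

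\subsection{Terminology}
We use the vocabularies of coagulation and of reaction networks interchangeably.
\begin{center}
\begin{tabular}{lcl}
{\bf Coagulation} &\qquad& {\bf Reaction network}\\[4pt]
cluster size && species\\
merger of sizes $x$ and $y$ && binary reaction\\
value $K(x,y)$ of the kernel && rate constant\\
Smoluchowski's equation && law of mass action
\end{tabular}
\end{center}
Clusters of sizes 1 and 2 are {\em monomers} and {\em dimers}.

\section{Equations for the cluster counts}\label{sec:model}
A {\em kernel} is a nonnegative symmetric function $K$ on pairs of positive integers. Start with $n$ monomers, and let each unordered pair of clusters, of sizes $x$ and $y$, merge into a cluster of size $x+y$ at rate $K(x,y)/n$. If $X_x(t)$ is the number of clusters of size $x$ at time $t$, mergers of the sizes $x$ and $y$ have intensity
\[
\frac{K(x,y)}{n}X_xX_y\quad (x<y),\qquad \frac{K(x,x)}{2n}X_x(X_x-1)\quad (x=y).
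\]
For $x\ge2$, let $N_x(t)$ count the clusters of size $x$ created by time $t$. Each of the original monomers belongs to at most one of these clusters, so
\begin{equation}\label{cap}
X_x(t)\le N_x(t)\le n/x.
\end{equation}

The process $c^n=X/n$ takes values in
\[
E=\Big\{c\in[0,\infty)^{\{1,2,\ldots\}}:\sum_x xc_x\le1\Big\},
\]
which is compact in the product topology. Smoluchowski's equation with monodisperse initial data is
\begin{equation}\label{smol}
c_x(t)={\bf 1}_{\{x=1\}}+\int_0^t\Big(\frac12\sum_{y<x}K(y,x-y)c_yc_{x-y}-c_x\sum_yK(x,y)c_y\Big)(s)\,ds.
\end{equation}
By a {\em solution} we mean a continuous function $c:[0,\infty)\to E$ satisfying (\ref{smol}). It {\em conserves mass} if $\sum_xxc_x(t)=1$ for all $t$. Convergence of $c^n$ is convergence in distribution in the Skorohod space $D_E[0,\infty)$.

\begin{theorem}\label{main}
There is a kernel satisfying
\begin{equation}\label{growth}
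K(x,y)\le C(x\wedge y)\log^{610}(x+y)
\end{equation}
with the following properties.
\begin{itemize}
\item[a)] The sequence $\{c^n\}$ is relatively compact, every limit point is almost surely a solution of (\ref{smol}), and every solution of (\ref{smol}) conserves mass.
\item[b)] There are a size $x_0$ and constants $a,p>0$ such that, for all sufficiently large $n$,
\[
\PP\{c^n_{x_0}(5)\ge a\}\ge p,\qquad \PP\{c^n_{x_0}(5)\le a/2\}\ge p.
\]
\item[c)] No limit point has a distribution concentrated on a countable set. In particular, (\ref{smol}) has uncountably many mass-conserving solutions.
\end{itemize}
\end{theorem}

For $x\le y$ we have $\log(x+y)\le C\log(1+x)\log(1+y/x)$. Hence (\ref{growth}) implies
\[
K(x,y)\le C\sqrt{xy}\,\log^{610}(1+x\wedge y)\le C(x+y)\log^{610}(1+x\wedge y).
\]
The next statement shows that the exponent 610 cannot be lowered to 1. It is a routine consequence of the known theory and is included only for comparison.

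\begin{proposition}\label{positive}
If $K(x,y)\le C(x+y)\log(1+x\wedge y)$, then $c^n$ converges to a deterministic solution of (\ref{smol}).
\end{proposition}

\begin{proof}
The process $M=\sum_xx^2c^n_x$ is nondecreasing. By Jensen's inequality, its drift is at most
\[
\sum_{x,y}xyK(x,y)c^n_xc^n_y\le 2CM\sum_yyc^n_y\log(1+y)\le2CM\log(1+M).
\]
By concavity and Gronwall's inequality, $\EE[\log(1+M(t))]\le e^{2Ct}\log2$. Thus $M(t)$ is stochastically bounded, and the integrand in (\ref{smol}) is continuous on each subset of $E$ on which the second moment is bounded. As in Lemma \ref{limitpts} below, $\{c^n\}$ is relatively compact and its limit points are solutions. They have locally bounded second moment. For a kernel bounded by a multiple of $xy$, there is at most one such solution \citep[Theorem 2.1]{Nor99}.
\end{proof}

\begin{remark}
The exponent 610 has not been optimized. Our kernel vanishes for most pairs of sizes and is not homogeneous. The theorem therefore does not decide the question for homogeneous kernels, which are the main concern of \citet{Ald99}.
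\end{remark}

\section{Selecting the sizes and the rate constants}\label{sec:kernel}
We list the reactions and their rate constants, and set $K=0$ for all other pairs. Fix
\[
\varepsilon=10^{-3},\qquad\eta=10^{-4}.
\]
There are two further parameters. A constant $\Lambda\ge1$ is chosen so that
\begin{equation}\label{Lambda}
\varepsilon^{-2}\sum_{j\ge2}\Big(\frac{40}{\Lambda j^2}+20j^2e^{-\Lambda j^2/2}\Big)\le\frac1{100}.
\end{equation}
The other parameter is a large multiple $k_0\ge12$ of 4, which is chosen last. From now on, $C$ denotes a constant that may depend on $\Lambda$ and may change from line to line, but does not depend on $k_0$, on $n$, or on the level. Set
\[
\nu_j=2^{-j}n.
\]

\subsection{The ladder}
Let $P_j$, $j\ge2$, denote the size $2^j-1$. For $j\ge3$, let $B_j$ denote the size $2^j-2$ and $S_j$ the size $2^j$. We call $S_j$ the {\em stock} at level $j$. The reactions of the ladder are the following.
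\begin{center}
\begin{tabular}{lll}
Reaction & Rate constant &\\ \hline
monomer $+$ monomer $\to$ dimer & $\varepsilon$ &\\
monomer $+$ dimer $\to P_2$ & $\varepsilon$ &\\
$P_j+P_j\to B_{j+1}$ & $\Lambda2^jj^6$ & $j\ge2$\\
$B_j+{}$monomer $\to P_j$ & $\Lambda j^4$ & $j\ge3$\\
$B_j+{}$dimer $\to S_j$ & $\Lambda j^3$ & $j\ge3$
\end{tabular}
\end{center}
A fraction of order $1/j$ of the mass arriving at level $j$ is deposited as stock.

\subsection{The relays}
For each multiple $k\ge k_0$ of 4 there is a {\em relay} $k$. It has species $R_k$, $Q_k$ and $L_k$, of sizes
\[
6\cdot2^k,\qquad 6\cdot2^k+2^{k-9},\qquad 4\cdot2^k+2^{k-9}.
\]
It also has a family $A_k$ of {\em absorbers}, whose sizes form the two progressions
\begin{equation}\label{absorbers}
12\cdot2^k+2^{k-8}+l\,2^{k-4},\qquad 4\cdot2^k+2^{k-9}+1+l\,2^{k-4},\qquad l=0,1,\ldots.
\end{equation}
We write $X_{A_k}$ for the total number of these absorbers. The reactions are as follows.
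\begin{center}
\begin{tabular}{cll}
& Reaction & Rate constant\\ \hline
1 & $S_{k+1}+S_{k+2}\to R_k$ & $2^kk^{-6}$\\
2 & $R_k+S_k\to$ waste & $2^kk^{250}$\\
3 & $R_k+S_{k-9}\to Q_k$ & $2^kk^{6}$\\
4 & $Q_k+Q_k\to A_k$ & $2^kk^{20}$\\
5 & $A_k+S_{k-4}\to A_k$ & $2^kk^{300}$\\
6 & $S_{k+2}+S_{k-9}\to L_k$ & $2^kk^{-6}$\\
7 & $L_k+L_k\to$ waste & $2^kk^{610}$\\
8 & $L_k+{}$monomer $\to A_k$ & $\eta/\log k$
\end{tabular}
\end{center}
Reaction 5 has the same rate constant for every size in (\ref{absorbers}).

When $k$ is understood, $U_i(t)$ is the number of occurrences of reaction $i$ by time $t$. Then $X_{A_k}=U_4+U_8$ is nondecreasing, and $U_2+U_3\le U_1$. A reaction with rate constant $2^kk^\beta$, between different species with counts $X$ and $X'$, has intensity $k^\beta XX'/\nu_k$.

The roles of the reactions are these. While $S_k$ is plentiful, reaction 2 wins over reaction 3, and few absorbers are made. If the absorbers of relay $k+4$ deplete $S_k$, then reaction 3 wins, and the new absorbers deplete $S_{k-4}$. Reactions 1 and 4 are quadratic in the quantities that matter, which suppresses small leaks. Reactions 6--8 allow a single cluster to start the relay. The stock $S_{k-9}$ records the level of an absorber in the binary expansion of its size.

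\subsection{Checking the kernel}
\begin{lemma}\label{welldefined}
The species above have distinct sizes, and the waste products take part in no reaction. The tables define a kernel satisfying (\ref{growth}), with $C$ independent of $k_0$.
\end{lemma}

\begin{proof}
The odd sizes are 1, the $P_j$, which are congruent to 3 modulo 4, and the second progressions in (\ref{absorbers}). For $x$ in such a progression, $x\equiv1\pmod 8$, and the largest power of 2 dividing $x-1$ is $2^{k-9}$, which determines $k$. The dimer and the $B_j$ are congruent to 2 modulo 4. Each remaining size has the form $2^vm$ with $v\ge3$ and $m$ odd:
\begin{center}
\begin{tabular}{c|ccccccc}
& $S_j$ & $R_k$ & $R_k+S_k$ & $L_k$ & $L_k+L_k$ & $Q_k$ & $A_k$\\ \hline
$v$ & $j$ & $k+1$ & $k$ & $k-9$ & $k-8$ & $k-9$ & $k-8$\\
$m$ & 1 & 3 & 7 & 2049 & 2049 & 3073 & $3073+16l$
\end{tabular}
\end{center}
These are distinct because $k$ is a multiple of 4. Each unordered pair of sizes therefore occurs in at most one reaction. In reactions 1--7 we have $x\wedge y\ge2^{k-9}$ and $x+y\ge2^k$, which gives (\ref{growth}). The other cases are immediate.
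\end{proof}

In particular, $K(x,y)\le C_0xy$ for a constant $C_0\ge1$ that depends only on $\Lambda$.

\section{The limiting equations}\label{sec:limit}
The two lemmas of this section prove Theorem \ref{main}(a).

\begin{lemma}\label{limitpts}
The sequence $\{c^n\}$ is relatively compact, and every limit point is almost surely a solution of (\ref{smol}).
\end{lemma}

\begin{proof}
Fix $x$. Since $K(x,y)\le C_0xy$, the coordinate $c^n_x$ jumps at a rate that is $O(n)$ uniformly in the state, and its jumps are at most $2/n$. Its drift is therefore bounded, and its martingale part tends to zero uniformly on bounded intervals, in probability. Since $E$ is compact, $\{c^n\}$ is relatively compact and has continuous limit points. The drift differs by $O(1/n)$ from the integrand in (\ref{smol}), and that integrand is continuous on $E$ because $K(x,y)/y\to0$ as $y\to\infty$.
\end{proof}

\begin{lemma}\label{mass}
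Every solution of (\ref{smol}) conserves mass.
\end{lemma}

\begin{proof}
Let $p_j(t)$, $b_j(t)$ and $d_j(t)$ be the integrated gain terms in (\ref{smol}) for $P_j$, $B_j$ and $S_j$. Nonnegativity of the solution gives $p_j+d_j\le b_j\le p_{j-1}/2$ for $j\ge3$. Hence $2^jp_j(t)$ decreases to a limit $g(t)\le4p_2(t)$, and
\begin{equation}\label{dsum}
\sum_j2^jd_j(t)<\infty.
\end{equation}
Since $\sum_yK(x,y)c_y\le C_0x$, both $c_1$ and $c_2$ are positive on $(0,\infty)$. For $0<s<t$, comparison of the two reactions that consume $B_j$ gives
\[
2^jd_j(t)\ge\frac1j\Big(\min_{[s,t]}\frac{c_2}{c_1}\Big)\,2^j\big(p_j(t)-p_j(s)\big).
\]
As $\sum_j1/j=\infty$, (\ref{dsum}) forces $g(t)=g(s)$. Letting $s\to0$, we obtain $g\equiv0$.

Next let $x_0<x_1<\cdots$ be one of the progressions (\ref{absorbers}). By time $t$, reaction 5 carries mass
\[
x_{l+1}2^kk^{300}\int_0^tc_{x_l}c_{S_{k-4}}\,ds
\]
into the size $x_{l+1}$. This tends to zero as $l\to\infty$, since $\sum_l\int_0^tx_lc_{x_l}ds\le t$. Consequently the products of relay $k$, including its waste, hold exactly the mass of the stocks and monomers that the relay has consumed.

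Finally, consider the monomers, the dimers and the species of the ladder with $j\le J$. They lose mass in three ways: to the relays, to $B_{J+1}$ through mergers of two $P_J$, and to the $B_j$ with $j>J$ in the form of monomers and dimers. The last two losses add up to at most $2^Jp_J(t)+2\sum_{j>J}b_j(t)$, which tends to zero as $J\to\infty$. The total mass is therefore at least 1.
\end{proof}

\section{Filling the ladder}\label{sec:ladder}
From here on we work on the time interval $[0,5]$. We need lower bounds on the stocks at time 3. We also need to know, at all times, that the material passing a level is controlled by the stock deposited there. Otherwise a relay could be started while the ladder is being filled.

\subsection{Monomers and dimers}
Set $t_0=1/(2C_0)$ and $\gamma=\varepsilon t_0/3$. Let $\sigma$ be the first time $t$ at which one of the inequalities
\[
X_1(t)\ge n/2,\qquad X_2(t)\le n/100,\qquad X_2(t)\ge\gamma n{\bf 1}_{\{t\ge t_0\}}
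\]
fails.

\begin{lemma}\label{fuel}
With probability tending to one, $\sigma>5$ and $N_{P_2}(1)\ge\varepsilon^2n/5$.
\end{lemma}

\begin{proof}
Recall that $P_2$ is the size 3. We have $N_{B_j}\le2^{2-j}N_3$, so $\sum_jN_{B_j}\le N_3$. Each $B_j$ consumes at most one monomer or dimer. Each occurrence of reaction 8 uses up an $L_k$, which was made from stock, so there are at most $N_3$ such occurrences in all. Hence
\[
X_1\ge n-2N_2-3N_3\ge n-5N_2,\qquad N_2-2N_3\le X_2\le N_2.
\]
By Doob's inequality, $N_2$ and $N_3$ differ from their compensators by $o(n)$ in probability, uniformly on $[0,5]$. Up to such errors, we obtain in succession
\[
N_2(t)\le\tfrac12\varepsilon tn,\quad X_1(t)\ge0.98n,\quad N_2(t)\ge0.48\varepsilon tn,\quad N_3(t)\le\tfrac14\varepsilon^2t^2n,
\]
and then $X_2(t)\ge0.47\varepsilon tn$ and $N_3(1)\ge0.23\varepsilon^2n$.
\end{proof}

\subsection{Balance between passage and deposit}
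Define
\[
M_j=\nu_jj^{-80}+j,\qquad C_1=6/\gamma.
\]

\begin{lemma}\label{ratio}
Let $j\ge3$. Outside an event of probability $e^{-j}$,
\begin{equation}\label{ratio1}
N_{S_j}(t)\le\frac{N_{P_j}(t)}{10j}+4j,\qquad t\le\sigma\wedge5.
\end{equation}
Outside an event of probability $Cj^{-2}$,
\begin{equation}\label{ratio2}
N_{P_j}(t)\le C_1j\big(N_{S_j}(t)+M_j\big),\qquad t\le\sigma\wedge5.
\end{equation}
\end{lemma}

\begin{proof}
Before $\sigma$, the intensity of $N_{S_j}$ is $X_2/(jX_1)\le1/(50j)$ times that of $N_{P_j}$. Lemma \ref{compare} with $h=j$ gives (\ref{ratio1}). On $[t_0,\sigma)$ the same factor is at least $\gamma/j$. The lemma then shows that, outside an event of probability $e^{-j}$,
\[
N_{P_j}(t)\le N_{P_j}(t_0)+C_1j(N_{S_j}(t)+j),\qquad t\le\sigma\wedge5.
\]

It remains to bound $N_{P_j}(t_0)$. Give each pair of the original monomers a Poisson clock of rate $C_0/n$. When it rings and the two lie in different clusters, of sizes $x$ and $y$, merge these clusters with probability $K(x,y)/(C_0xy)$. This constructs the chain. At time $t_0$, each cluster lies in a component of the graph of the clocks that have rung, which is an Erd\H{o}s--R\'enyi graph with edge probability at most $1/(2n)$. By comparison with a subcritical branching process, the size of the component of a given vertex has an exponential tail, uniformly in $n$. Since $N_{P_j}(t_0)$ is at most the number of vertices in components of size at least $2^j-1$, we have $\EE[N_{P_j}(t_0)]\le C\nu_jj^{-82}$. Markov's inequality completes the proof.
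\end{proof}

\subsection{Lower bounds for the stocks}
Call relay $k$ {\em supplied} if $\nu_k\ge k^{20}$. All relays below a supplied relay are supplied. Let $G$ be the event that $\sigma>3$ and
\begin{equation}\label{stock}
N_{S_j}(3)\ge2\nu_kk^{-3},\qquad j\in\{k-9,k,k+1,k+2\},
\end{equation}
for every supplied relay $k$. This event is determined by time 3.

\begin{lemma}\label{supply}
If $k_0$ is large, then $\PP(G)\ge0.9-C/k_0$ for all large $n$.
\end{lemma}

\begin{proof}
Let $J$ be the largest integer with $\nu_J\ge J^{20}$. Then $\min_{j\le J+2}\nu_jj^{-3}\to\infty$ as $n\to\infty$. Put $t_2=1$, $t_{j+1}=t_j+2j^{-2}$ and $m_j=\varepsilon^2\nu_j/j$, and note that $t_j<3$. We show by induction, on $\{\sigma>5\}$ and outside exceptional events, that
\begin{equation}\label{cohort}
N_{P_j}(t_j)\ge m_j,\qquad2\le j\le J+2.
\end{equation}
The case $j=2$ follows from Lemma \ref{fuel}.

Assume (\ref{cohort}) for some $j\le J+1$, and let $\ell=m_j/(10j)$. For large $n$, we have $\ell\ge8(j+1)$ for all these $j$. By Lemma \ref{pairing}, at least $(m_j-\ell)/2$ clusters $B_{j+1}$ have been created by time $t_j+j^{-2}$, outside an event of probability $40/(\varepsilon^2\Lambda j^2)$. At most $\nu_j$ clusters $B_{j+1}$ are present at that time, and each is consumed at rate at least $\Lambda j^4/2$ before $\sigma$. By Lemma \ref{clearing}, at most $\ell/2$ of them remain at time $t_{j+1}$, outside an event of probability $20\varepsilon^{-2}j^2e^{-\Lambda j^2/2}$. Then
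\[
N_{P_{j+1}}(t_{j+1})+N_{S_{j+1}}(t_{j+1})\ge m_j/2-\ell,
\]
and (\ref{ratio1}) at level $j+1$ gives
\[
N_{P_{j+1}}(t_{j+1})\ge\frac{m_j}2\cdot\frac{1-3/(10j)}{1+1/(10j)}\ge\frac{m_j}2\cdot\frac j{j+1}=m_{j+1}.
\]
By (\ref{Lambda}), the probability excluded so far is at most $0.01+\sum_{j\ge3}e^{-j}+o(1)$, which is less than $0.1$ for large $n$.

Outside a further event of probability $C/k_0$, (\ref{ratio2}) holds for all $j\ge k_0-9$. Together with (\ref{cohort}) it gives
\[
N_{S_j}(3)\ge\varepsilon^2C_1^{-1}\nu_jj^{-2}-\nu_jj^{-80}-j.
\]
For the indices in (\ref{stock}), $\nu_k/4\le\nu_j\le512\nu_k$ and $\nu_k\ge k^{20}$. So (\ref{stock}) follows if $k_0$ is large.
\end{proof}

The relays use only a small part of the stocks whose levels are not multiples of 4. For a supplied relay $k$, define
\[
\rho_k=\sigma\wedge\inf\{t\ge3:X_{S_{k-9}}(t)\wedge X_{S_{k+1}}(t)\wedge X_{S_{k+2}}(t)<\nu_kk^{-3}\}.
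\]

\begin{lemma}\label{reserve}
For every supplied relay $k$, $\PP(G\cap\{\sigma>5,\ \rho_k\le5\})\le Ck^{-3}$.
\end{lemma}

\begin{proof}
The three stocks are consumed only by relay $k$, and each of them loses at most $U_1+U_6$ clusters. By (\ref{cap}), $\EE[U_1(5)+U_6(5)]\le C\nu_kk^{-6}$. Now use (\ref{stock}) and Markov's inequality.
\end{proof}

\section{Behavior of the relays}\label{sec:relay}
Define
\[
\alpha_k=\inf\{t:X_{A_k}(t)>\nu_kk^{-302}\},\qquad\omega_k=\inf\{t:X_{A_k}(t)\ge\nu_kk^{-30}\}.
\]
We say that relay $k$ is {\em quiet} before $\alpha_k$ and {\em on} from $\omega_k$ onward. Each cluster $S_k$ is absorbed at rate at most $k^{-2}$ while relay $k+4$ is quiet, and at rate at least $k^{270}$ once that relay is on.

\subsection{Quiet relays}
For $3\le s\le5$, let $H_s$ be the event that $G$ occurs and
\[
X_{S_k}(u)\ge\nu_kk^{-3}\quad\mbox{for all }u\in[3,s]\mbox{ and all supplied relays }k.
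\]
This event is determined by time $s$ and decreases with $s$.

\begin{lemma}\label{quiet}
If $k_0$ is large, then $\PP(H_5)\ge4/5$ for all large $n$.
\end{lemma}

\begin{proof}
If $\nu_k<1$, no absorber of relay $k$ can exist, so $\alpha_k=\infty$. Fix a relay $k$, supplied or not, with $\nu=\nu_k\ge1$. Write $D=N_{S_k}$, $M=M_k$ and $\zeta=\inf\{t:D(t)\ge M\}$. We show that, outside exceptional events, $\sigma\wedge\alpha_{k+4}>5$ implies $\alpha_k>5$ and
\begin{equation}\label{inhib}
X_{S_k}(t)\ge D(t)/2,\qquad\zeta\le t\le5.
\end{equation}

{\em Step 1: the stock $S_k$.} Let $\tau_1$ be the minimum of $5$, $\sigma$, $\alpha_{k+4}$ and the first time that (\ref{ratio2}) fails for $j=k$. Let $V$ be the sum of $U_1$ and the number of clusters $S_k$ absorbed by relay $k+4$. Since $U_2\le U_1$, we have $X_{S_k}\ge D-V$. Also $X_{S_{k+1}}\le N_{P_k}$ and $X_{S_{k+2}}\le\nu$. Hence, before $\tau_1$, the intensity of $V$ is at most
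\[
k^{-6}N_{P_k}+k^{-2}D\le Ck^{-2}(D+M).
\]
By Lemma \ref{first}(b), outside an event of probability $Ck^{-2}$,
\begin{equation}\label{Vbound}
V(t)<(D(t)+M)/4
\end{equation}
for all $t\le\tau_1$. For $t\ge\zeta$, (\ref{Vbound}) implies $X_{S_k}(t)\ge D(t)/2$. Let $\tau_2$ be the minimum of $\tau_1$ and the first time that (\ref{Vbound}) fails.

{\em Step 2: reaction 3.} Before $\zeta\wedge\tau_2$, both $X_{S_{k+1}}$ and $X_{S_{k+2}}$ are at most $N_{P_k}\le2C_1kM$. Therefore
\[
\EE[U_3(\zeta\wedge\tau_2)]\le\EE[U_1(\zeta\wedge\tau_2)]\le Ck^{-4}M^2/\nu\le C(\nu k^{-164}+k^{-2}).
\]
On $[\zeta,\tau_2)$ we have $X_{S_k}\ge\nu k^{-80}/2$, so reaction 2 has intensity at least $k^{170}X_{R_k}/2$. Reaction 3 has intensity at most $512k^6X_{R_k}$. Since $U_2\le\nu$,
\[
\EE[U_3(\tau_2)-U_3(\zeta\wedge\tau_2)]\le1024\,\nu k^{-164}.
\]
By Lemma \ref{first}(a),
\[
\PP\{U_3(\tau_2)>\nu k^{-162}\}\le Ck^{-2}.
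\]
Let $\tau_3$ be the minimum of $\tau_2$ and the first time that $U_3$ exceeds $\nu k^{-162}$.

{\em Step 3: reaction 4.} Before $\tau_3$, reaction 4 has intensity at most $k^{20}U_3^2/\nu\le\nu k^{-304}$. Hence
\[
\PP\{U_4(\tau_3)>\nu k^{-302}/2\}\le Ck^{-2}.
\]

{\em Step 4: reaction 8.} Since $U_7\le\nu$,
\[
\EE\int_0^5X_{L_k}(X_{L_k}-1)\,dt\le2\nu^2k^{-610}.
\]
Using $x\le1+\sqrt{x(x-1)}$ for integers $x\ge0$, and the Cauchy--Schwarz inequality, we obtain
\[
\EE[U_8(5)]\le\frac{\eta}{\log k}\,\EE\int_0^5X_{L_k}\,dt\le\frac{5\eta}{\log k}+C\nu k^{-305}.
\]
By Lemma \ref{first}(a),
\[
\PP\{U_8(5)>\nu k^{-302}/2\}\le Ck^{-2}+\frac{5\eta}{\log k}{\bf 1}_{\{\nu<k^{304}\}}.
\]

Suppose that $\sigma\wedge\alpha_{k+4}>5$, that (\ref{ratio2}) holds for $j=k$, and that none of the exceptional events in Steps 1--4 occurs. Then $\tau_1=\tau_2=\tau_3=5$, and both (\ref{inhib}) and $\alpha_k>5$ follow.

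The multiples of 4 with $1\le\nu_k<k^{304}$ satisfy $k\sim\log_2n$, and there are $(76+o(1))\log_2\log n$ of them. The sum of $1/\log k$ over these values tends to $76/\log2<110$. Including the event $\{\sigma\le5\}$, the total exceptional probability is thus at most $550\eta+C/k_0+o(1)$. Outside this event, downward induction on $k$ shows that every relay is quiet on $[0,5]$ and that (\ref{inhib}) holds whenever $\nu_k\ge1$.

On $G$, a supplied relay has $D(3)\ge2\nu k^{-3}\ge M$, so $\zeta\le3$. Consequently
\[
\PP(H_5)\ge0.9-0.055-C/k_0-o(1).
\]
\end{proof}

\subsection{Transmission of a signal}
\begin{lemma}\label{transmit}
Let $k$ be a supplied relay, and set $u=3\vee\omega_{k+4}$ and $\delta=k^{-2}$. Then
\[
\PP(G\cap\{\sigma>5,\ u+3\delta\le5,\ \omega_k>u+3\delta\})\le Ck^{-2}.
\]
\end{lemma}

\begin{proof}
Write $\nu=\nu_k$ and $m=\nu k^{-16}$, so that $m\ge k^4$. By Lemma \ref{reserve}, we may restrict attention to $G\cap\{\rho_k>5,\ u+3\delta\le5\}$. Each of the following four assertions fails on a part of this event that has probability at most $Ck^{-2}$.

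(i) At least $m$ clusters $R_k$ are created in $(u,u+\delta]$. Indeed, reaction 1 has intensity at least $\nu k^{-12}$ on $[3,\rho_k)$, and Lemma \ref{first}(c) applies.

(ii) Reaction 2 occurs at most $m/4$ times after $u$. Since $X_{R_k}\le\nu$, its intensity is at most $k^{250}X_{S_k}$. After $u$, absorption of $S_k$ has intensity at least $k^{270}X_{S_k}$, and by (\ref{cap}) there are at most $\nu$ such absorptions. So the expected number of occurrences of reaction 2 after $u$ is at most $\nu k^{-20}=mk^{-4}$.

(iii) Of the clusters $R_k$ present at time $u+\delta$, at most $m/4$ remain at time $u+2\delta$. There are at most $\nu$ of them, and reaction 3 consumes each one at rate at least $k^3$ before $\rho_k$. By Lemma \ref{clearing}, the expected number remaining is at most $\nu e^{-k}$.

(iv) At least $m/8$ absorbers are present at time $u+3\delta$. By (i)--(iii), $N_{Q_k}(u+2\delta)\ge m/2$. Lemma \ref{pairing} with $\ell=m/4$ gives the assertion, with exceptional probability at most $16\nu/(k^{20}m\delta)=16k^{-2}$.

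Since $m/8\ge\nu k^{-30}$, the lemma follows.
\end{proof}

The ladder continues to replenish $S_k$ after relay $k+4$ is on, but it does so too slowly to restore the stock.

\begin{lemma}\label{deplete}
For every relay $k$ and every $t\in[3,5]$,
\[
\PP\{\omega_{k+4}\le t-1/(4k),\ X_{S_k}(t)>\nu_kk^{-3}/2\}\le Ck^{-2}.
\]
\end{lemma}

\begin{proof}
Clusters $S_k$ are created with intensity at most $\Lambda k^3X_{B_k}\le2\Lambda k^3\nu_k$. By Lemma \ref{clearing},
\[
\EE[X_{S_k}(t);\ \omega_{k+4}\le t-1/(4k)]\le\nu_k\big(e^{-k^{269}/4}+2\Lambda k^{-267}\big).
\]
Apply Markov's inequality.
\end{proof}

\subsection{Ignition by a single cluster}
Let $W_n$ be the set of relays with $k^{20}\le\nu_k\le k^{30}$. These relays are supplied, and one absorber is enough to turn any of them on. Counting as in the proof of Lemma \ref{quiet},
\begin{equation}\label{window}
\lim_{n\to\infty}\sum_{k\in W_n}\frac1{\log k}=\frac{5}{2\log2}>3.
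\end{equation}

\begin{lemma}\label{ignite}
Let $3\le s<t\le4$. If $k_0$ is as in Lemma \ref{quiet}, then for all large $n$,
\[
\PP(H_s\cap\{\omega_k\le t\mbox{ for some }k\in W_n\})\ge\eta(t-s)/2.
\]
\end{lemma}

\begin{proof}
Put $\rho=\min_{k\in W_n}\rho_k$. On $H_s\cap\{\rho>s\}$, let $\tau$ be the minimum of $t$, $\rho$ and the first time after $s$ that reaction 8 occurs in a relay of $W_n$. Off this event, let $\tau=s$. Let $\pi$ be the probability that reaction 8 occurs in a relay of $W_n$ during $(s,\tau]$. It is enough to show that $\pi\ge\eta(t-s)/2$. There is at most one such occurrence, and $X_1\ge n/2$ before $\rho$, so
\begin{equation}\label{pi}
\pi\ge\sum_{k\in W_n}\frac\eta{2\log k}\,\EE\int_s^\tau X_{L_k}(u)\,du.
\end{equation}

Fix $k\in W_n$, and for $u\ge s$ define
\[
\chi(u)=(-1)^{X_{L_k}(s)+U_6(u)-U_6(s)},\qquad\lambda(u)=k^{-6}X_{S_{k+2}}(u)X_{S_{k-9}}(u)/\nu_k.
\]
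Reaction 7 preserves the parity of $X_{L_k}$, so $X_{L_k}\ge(1-\chi)/2$ on $[s,\tau)$.

If $\tau>s$, both stocks in the definition of $\lambda$ are at least $\nu_kk^{-3}-1\ge\nu_kk^{-3}/2$ throughout $[s,\tau]$. On this interval, therefore, $1/\lambda\le4k^{-8}$, and each jump of $1/\lambda$ has size at most $Ck^{-5}/\nu_k$. By (\ref{cap}), the two stocks jump at most $C\nu_k$ times. So the total variation of $1/\lambda$ on $[s,\tau]$ is at most $Ck^{-5}$. On $\{\tau>s\}$, summation by parts gives
\[
\frac{\chi(\tau)}{\lambda(\tau)}-\frac{\chi(s)}{\lambda(s)}=-2\int_{(s,\tau]}\frac{\chi(u-)}{\lambda(u-)}\,dU_6(u)+\int_{(s,\tau]}\chi(u)\,d\Big(\frac1{\lambda(u)}\Big).
\]
Since $\lambda$ is the intensity of $U_6$, taking expectations yields
\[
\Big|\EE\int_s^\tau\chi(u)\,du\Big|\le Ck^{-5}.
\]

By (\ref{window}) and (\ref{pi}), it follows that $\pi\ge\frac34\eta\,\EE[\tau-s]-o(1)$. Lemmas \ref{fuel}, \ref{reserve} and \ref{quiet} give $\PP\{\tau=t\}\ge4/5-\pi-o(1)$. Thus
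\[
\pi\ge\tfrac34\eta(t-s)\big(\tfrac45-\pi\big)-o(1),
\]
which implies $\pi\ge\eta(t-s)/2$ for large $n$.
\end{proof}

\subsection{Randomness of the limit}
We now combine ignition and transmission.

\begin{proposition}\label{wave}
Let $k_0$ be large, let $k_1\le k_2$ be relays, and let $3\le s<t\le4$ and $t+1/k_1\le t'\le5$. For all large $n$, the probability that
\begin{equation}\label{pattern}
\inf_{3\le u\le s}k^32^kc^n_{2^k}(u)\ge1\quad\mbox{and}\quad k^32^kc^n_{2^k}(t')\le\tfrac12
\end{equation}
for every relay $k\in[k_1,k_2]$ is at least $\eta(t-s)/2-C/k_1$.
\end{proposition}

\begin{proof}
For large $n$, every element of $W_n$ exceeds $k_2+4$. On the event of Lemma \ref{ignite}, the first inequality in (\ref{pattern}) holds, and some relay of $W_n$ is on at time $t$. Discard $\{\sigma\le5\}$ and the exceptional events of Lemma \ref{transmit} for all supplied relays above $k_1$. Their total probability is at most $C/k_1+o(1)$. By downward induction, every relay $k\in[k_1,k_2]$ then satisfies
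\[
\omega_{k+4}\le t+\sum_{i\ge1}\frac3{(k_1+4i)^2}\le t+\frac3{4k_1}\le t'-\frac1{4k}.
\]
Lemma \ref{deplete} gives the second inequality, at a further cost of $C/k_1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Choose $k_0$ so large that the preceding results hold and that $C/k_0\le\eta/4$ for the constant $C$ of Proposition \ref{wave}. Lemma \ref{welldefined} gives (\ref{growth}), and part (a) was proved in Section \ref{sec:limit}.

For part (b), take $x_0=2^{k_0}$, $a=2^{-k_0}k_0^{-3}$ and $p=\eta/4$. The first inequality follows from Lemma \ref{quiet}. The second follows from Proposition \ref{wave} with $s=3$, $t=4$, $t'=5$ and $k_1=k_2=k_0$.

For part (c), let $\mu$ be the distribution of a limit point, and suppose that it is concentrated on a countable set. For a solution $c$, define
\[
\Theta(c)=\inf\Big\{u\ge3:\liminf_{k\to\infty,\ 4\mid k}k^32^kc_{2^k}(u)<1\Big\}\in[3,\infty].
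\]
The conditions (\ref{pattern}) are preserved under locally uniform convergence, and $\mu$ is carried by continuous paths. By the portmanteau theorem, the bound in Proposition \ref{wave} therefore holds under $\mu$. Letting $k_2\to\infty$ gives
\[
\mu\{s\le\Theta\le t'\}\ge\eta(t-s)/2-C/k_1.
\]
Now let $k_1\to\infty$ and then $t'\downarrow t$, to obtain
\[
\mu\{s\le\Theta\le t\}\ge\eta(t-s)/2,\qquad3\le s<t\le4.
\]
The distribution of $\Theta$ thus dominates $\eta/2$ times Lebesgue measure on $(3,4)$. It cannot be concentrated on a countable set, and this contradiction completes the proof.\hfill$\Box$

\appendix
\section{Appendix}
All processes below are adapted to the filtration of the chain. We repeatedly use the fact that a counting process minus the integral of its intensity is a martingale; for fixed $n$, all counts and intensities are bounded.

\subsection{Inequalities for counting processes}
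\begin{lemma}\label{first}
Let $U$ be a counting process with intensity $\lambda$, and let $u$ and $\tau$ be stopping times, with $u$ bounded.
\begin{itemize}
\item[a)] For $x\ge0$, $\PP\{U(u)>x\}\le\EE[U(u)]/(x\vee1)$.
\item[b)] Let $Y$ be positive, adapted, right continuous and nondecreasing. If $\lambda\le\beta Y$ on $[0,\tau)$, then for $\theta>0$,
\[
\PP\{U(t)\ge\theta Y(t)\mbox{ for some }t\le\tau\wedge5\}\le5\beta/\theta.
\]
\item[c)] If $\lambda\ge\lambda_0>0$ on $[u,\tau)$, then for $m,\delta>0$,
\[
\PP\{\tau>u+\delta,\ U(u+\delta)-U(u)<m\}\le\frac{m+1}{\lambda_0\delta}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Markov's inequality for an integer-valued variable. For (b), if $t\le\tau\wedge5$, then $U(t)/Y(t)\le\int_{(0,\tau\wedge5]}Y(s-)^{-1}dU(s)$, and the right side has expectation at most $5\beta$. For (c), stop at the $\lceil m\rceil$th jump after $u$. The intensity integrated from $u$ to that time has expectation at most $m+1$, and it is at least $\lambda_0\delta$ on the event in question.
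\end{proof}

\begin{lemma}\label{compare}
Let $U$ and $V$ be counting processes without common jumps. Suppose that, before a stopping time $\tau$, the intensity of $U$ is at most $r$ times that of $V$. Then for $h>0$,
\[
\PP\{U(t)\ge3rV(t)+3(1+r)h\mbox{ for some }t\le\tau\}\le e^{-h}.
\]
\end{lemma}

\begin{proof}
Put $a=1/(3+3r)$ and $b=3ra$. Since $a\le1/3$ and $b\le1$,
\[
r(e^a-1)\le\tfrac32ra=b/2\le1-e^{-b}.
\]
Hence $\exp(aU-bV)$, stopped at $\tau$, is a nonnegative supermartingale. Apply the maximal inequality.
\end{proof}

\subsection{Removal of clusters}
In the next two lemmas, $u$ and $\tau$ are stopping times, $u$ is bounded, and $\delta>0$.

\begin{lemma}\label{clearing}
Suppose that $X_x(u)\le m$ and that each cluster of size $x$ is consumed at rate at least $h>0$ on $[u,\tau)$. Let $Z$ be the number of clusters of size $x$ that are present throughout $[u,u+\delta]$. Then
\[
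\EE[Z;\ \tau>u+\delta]\le me^{-h\delta}.
\]
If, in addition, $N_x$ has intensity at most $\lambda_0$, then
\[
\EE[X_x(u+\delta);\ \tau>u+\delta]\le me^{-h\delta}+\lambda_0/h.
\]
\end{lemma}

\begin{proof}
A cluster present at a stopping time $v\in[u,u+\delta]$ survives until $u+\delta$, with $\tau>u+\delta$, with conditional probability at most $e^{-h(u+\delta-v)}$. Sum over the clusters present at time $u$ and, for the second bound, also over those created later.
\end{proof}

\begin{lemma}\label{pairing}
Suppose that clusters of size $x$ merge only with each other, with rate constant $\kappa$. Let $U$ count these mergers. For $m\ge\ell\ge2$,
\[
\PP\{N_x(u)\ge m,\ U(u+\delta)\le(m-\ell)/2\}\le\frac{4n}{\kappa\ell\delta}.
\]
\end{lemma}

\begin{proof}
Let $Y=m-2U$. On $\{N_x(u)\ge m\}$, we have $X_x\ge Y$ after time $u$. While $Y=y\ge\ell$, the process $Y$ therefore decreases by 2 at rate at least $\kappa y(y-1)/(2n)\ge\kappa y^2/(4n)$. The expected time after $u$ that it spends in $[\ell,\infty)$ is at most
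\[
\frac{4n}\kappa\sum_{i\ge0}(\ell+2i)^{-2}\le\frac{4n}{\kappa\ell},
\]
and Markov's inequality gives the result.
\end{proof}

\end{document}
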